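\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ghat}{\hat{\mathcal{G}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ehat}{\hat{e}}
\newcommand{\bin}{b^{\mathrm{in}}}
\newcommand{\bout}{b^{\mathrm{out}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\allowdisplaybreaks

\begin{document}

\title{Tight Bounds for Network Flow Problems\\ with Electric Vehicles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Electric vehicles (EVs) on long routes share chargers whose speed and price depend on the battery level. Pulyassary, Kollias, Schild, Shmoys and Wu gave polynomial-time algorithms for routing one EV and for maximum and minimum-cost EV flows. How small can these problems be made, and which hypotheses do they need? With $n$ stations, $J$ charging intervals and $K$ origin-destination pairs, we route one EV in $O(n^2J\log(nJ))$ time instead of $O((nJ)^6\log(nJ))$, and we solve both flow problems by linear programs of size $O(Kn^2J)$. For $K\le n$ we prove unconditionally that every linear program for minimum-cost flow whose constraints do not depend on the costs has size $\Omega(Kn^2J)$. The running time for one EV is optimal up to subpolynomial factors under the NFA Acceptance hypothesis. With energy recuperation and arbitrary travel times, we compute maximum flows exactly and approximate minimum-cost flows without violating any constraint. Finally, we show that maximum EV flow is as hard as general linear programming, even for $K=J=1$.
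\end{abstract}

\section{Introduction}

Planning long-haul freight with electric vehicles (EVs) means planning their charging as well. A truck stops several times on a trip, the time and money spent at a stop depend on how full its battery is, and a station serves only a few trucks at once. Pulyassary, Kollias, Schild, Shmoys and Wu \cite{PKSSW} captured these features in a network flow model. Their work raises two questions. First, what is the true dependence of these problems on the size of the charging network? Second, what can still be computed when vehicles regain energy downhill and the fastest road is not the most economical one?

The model has a directed road network with $n$ charging stations and $K$ origin-destination (o-d) pairs. The battery range is divided into $J$ intervals, and each station has its own speed and price on each interval. There are three problems: (i) find a cheapest route and charging plan for a \emph{single EV}; (ii) find a \emph{maximum EV flow} that the chargers can support; and (iii) find a \emph{minimum-cost EV flow} that meets given demands. Problems (i) and (iii) are NP-hard in general. When routes of least consumption are also fastest (Assumption \ref{as:prop}), the algorithm of \cite{PKSSW} solves (i) in $O((nJ)^6\log(nJ))$ time. Problem (ii), and problem (iii) under the same assumption, are solved there by linear programs on a charge-augmented network. That network joins each arrival level to every higher departure level in the same interval, so it can have on the order of $n^3J^2$ edges.

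We show that the right order of magnitude is $n^2J$. A leaner augmented network solves (i) in $O(n^2J\log(nJ))$ time (Theorem \ref{thm:single}) and gives linear programs of size $O(Kn^2J)$ for (ii) and (iii) (Theorem \ref{thm:flow}). Our main result is that the size for (iii) is optimal in all three parameters. For $K\le n$, every linear program in which the costs appear only in the objective needs $\Omega(Kn^2J)$ inequalities, whether or not it comes from a network (Theorem \ref{thm:lower}). This bound is unconditional. Under the NFA Acceptance hypothesis, no algorithm of any kind for (i) beats $n^2J$ by a polynomial factor (Theorem \ref{thm:nfa}). We then drop Assumption \ref{as:prop} and allow negative consumption. Problem (ii) remains exactly solvable, and (iii) has a fully polynomial approximation scheme that respects all demands and capacities (Theorem \ref{thm:general}). Lastly, the use of linear programming cannot be avoided: general linear programs reduce to (ii) with a single o-d pair and constant charging speeds (Theorem \ref{thm:lp}).

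Our upper bounds refine the construction of \cite{PKSSW} and draw on earlier work about one vehicle. The exchange argument behind Lemma \ref{lem:anchor} goes back to the gas station problem of Khuller, Malekian and Mestre \cite{KMM}, which has $J=1$; see also \cite{PC}. Baum et al.\ \cite{Baum} use the breakpoints of nonlinear charging functions in an exact algorithm of exponential worst-case time. For $J=1$ and negative consumption, Dorfman et al.\ \cite{DKTTZ} cut a route where the battery is empty or full, and our anchors extend this idea. The rounding in Lemma \ref{lem:approx} is classical \cite{Hansen}, and an approximation scheme for one EV appears in \cite{MSS}. Our size lower bound uses the rectangle covering method \cite{Yannakakis,FKPT} and the sunflower lemma \cite{ER}. It applies them to clique inequalities of the Boolean quadric polytope \cite{Padberg}, in the spirit of \cite{FMPTW}. Theorem \ref{thm:lp} is an analogue, with one commodity, of the reductions from linear programming to two-commodity flow \cite{Itai,DKZ}.

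\section{The Charging Network Model}\label{sec:model}

We use the model of \cite{PKSSW}, extended to allow recuperation. Let $\G=(V,E)$ be a directed graph with a set $I\subseteq V$ of $n\ge2$ stations. The o-d pairs are $(s_k,t_k)$ for $k=1,\dots,K$, and none of these nodes is a station. Batteries have capacity $L$. An edge $e$ takes time $\ell_e\ge0$ and consumes $d_e$ units of energy. We allow $d_e<0$ as long as no cycle has negative total consumption. The model of \cite{PKSSW} is the case $d\ge0$.

Thresholds $0=\alpha_1<\dots<\alpha_{J+1}=L$ divide the battery range into intervals $[\alpha_j,\alpha_{j+1}]$. Station $i$ has $a_i\in\mathbb{N}_{\ge0}$ chargers and an occupancy fee $\rho_i\ge0$ per unit of time. On interval $j$ it has speed $r_{ij}>0$ and energy price $\tau_{ij}>0$. One unit of energy on that interval therefore costs, in money and time together,
\[
c_{ij}=\tau_{ij}+(1+\rho_i)/r_{ij}.
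\]
All data are rational. Explicit running times count arithmetic operations and comparisons.

A \emph{charging strategy} $(P,q)$ for pair $k$ consists of a walk $P=v_0v_1\cdots v_{m+1}$ from $s_k$ to $t_k$ and an amount $q_p\ge0$ charged at each visit $p$, with $q_p=0$ unless $v_p\in I$.\footnote{A route may revisit a node. The algorithms of \cite{PKSSW} concatenate shortest paths, so their routes may do so too.} The battery levels on arrival and departure are
\[
\bout_0=L,\qquad \bin_p=\min\{L,\ \bout_{p-1}-d_{(v_{p-1},v_p)}\},\qquad \bout_p=\bin_p+q_p .
\]
The strategy is \emph{feasible} if all these levels lie in $[0,L]$. Let $\Q_k$ be the set of feasible strategies for pair $k$. The \emph{load} $\lambda_{ij}(P,q)$ is the energy bought at station $i$ on interval $j$. It is the total length of the sets $[\bin_p,\bout_p]\cap[\alpha_j,\alpha_{j+1}]$ over all visits with $v_p=i$. Writing $\ell(P)$ for the driving time of $P$, the cost of the strategy is
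\[
c(P,q)=\ell(P)+\sum_{i,j}c_{ij}\lambda_{ij}(P,q).
\]

A \emph{flow} $x$ assigns nonnegative amounts $x_{P,q}$ to finitely many feasible strategies. It is feasible if it occupies no more chargers than there are:
\begin{equation}\label{eq:cap}
\sum_{(P,q)}x_{P,q}\sum_{j=1}^J\frac{\lambda_{ij}(P,q)}{r_{ij}}\le a_i,\qquad\forall i\in I.
\end{equation}
This is the capacity constraint of \cite{PKSSW} with its allocation variables eliminated. The three problems are as follows.

\smallskip\noindent
(i) \emph{Single EV problem}: minimize $c(P,q)$ over $\Q_k$.\\
(ii) \emph{Maximum EV flow}: maximize $\sum x_{P,q}$ subject to \eqref{eq:cap}.\\
(iii) \emph{Minimum-cost EV flow}: minimize $\sum c(P,q)\,x_{P,q}$ subject to \eqref{eq:cap} and to the demand constraints $\sum_{(P,q)\in\Q_k}x_{P,q}\ge D_k$ for all $k$.

\section{Optimal charging strategy for a single EV}\label{sec:single}

Let $d_{uv}$ be the least consumption of a $u$-$v$ path. Our exact results on costs use the following assumption.

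\begin{assumption}\label{as:prop}
We have $d\ge0$. Moreover, if $u$ is a station or an origin, $v$ is a station or a destination, and $d_{uv}\le L$, then every $u$-$v$ path of least consumption also has least time.
\end{assumption}

This is the assumption of \cite{PKSSW}, restricted to pairs within range. We include origins and destinations explicitly, since otherwise a network without stations already contains the NP-hard constrained shortest path problem. For each such pair we fix one path of least consumption and write $\ell_{uv}$ for its time. The next two lemmas do not use the assumption.

A \emph{state} is a pair $(v,b)$ of a node and a level in $[0,L]$. The set $\A$ of \emph{anchors} consists of the states $(i,\alpha_j)$ with $i\in I$ and $1\le j\le J+1$. If some $d_e$ is negative, we also put $(v,0)$ and $(v,L)$ in $\A$ for every $v\in V$. A \emph{stop} of a strategy is a visit with $q_p>0$. An \emph{inner leg} is the sequence of states from the departure at one stop to the arrival at the next, both included. A strategy is \emph{anchored} if every inner leg contains an anchor.

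\begin{lemma}\label{lem:anchor}
The load vector of any feasible strategy is a convex combination of the load vectors of feasible anchored strategies on the same walk.
\end{lemma}

We now build the augmented network $\Ghat_k$ for pair $k$. It has a source $\hat s_k$ and a sink $\hat t_k$, which are separate copies of the states $(s_k,L)$ and $(t_k,0)$. A \emph{trip} from $(u,b)$ to $(v,b')$ is a $u$-$v$ walk, possibly without edges, that a vehicle starting at level $b$ can follow without charging and finish at level at least $b'$. A \emph{travel edge} joins two states and is labelled by a trip between them. For $\kappa\ge1$, a set of travel edges is \emph{$\kappa$-complete} if the following hold for every station $i$.
\begin{itemize}
\item[(a)] For every trip $W$ from some $\sigma\in\A\cup\{\hat s_k\}$ to $(i,b)$, there is a travel edge from $\sigma$ to a state $(i,b')$ with $b'\ge b$ and time at most $\kappa\,\ell(W)$.
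\item[(b)] For every trip $W$ from $(i,b)$ to some $\sigma\in\A\cup\{\hat t_k\}$, there is a travel edge to $\sigma$ from a state $(i,b')$ with $b'\le b$ and time at most $\kappa\,\ell(W)$.
\item[(c)] For every trip $W$ from $\hat s_k$ to $\hat t_k$, there is a travel edge from $\hat s_k$ to $\hat t_k$ with time at most $\kappa\,\ell(W)$.
\end{itemize}
Given such a set, the nodes of $\Ghat_k$ are $\hat s_k$, $\hat t_k$, the anchors, and the endpoints of the travel edges. There are three kinds of edges.
\begin{itemize}
\item[--] The \emph{travel edges} have the time of their trips and no load.
\item[--] A \emph{charging edge} leads from $(i,b)$ to $(i,b')$ whenever $b<b'$ are consecutive levels among the nodes at station $i$. Since the thresholds are among these levels, $[b,b']$ lies in a single interval $j$. The edge has load $\lambda_{ij}=b'-b$ and no driving time.
\item[--] A \emph{discard edge} reverses each charging edge. It has no load and no driving time.
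\end{itemize}
The cost of an edge is $\gamma_{\ehat}=\ell_{\ehat}+\sum_{i,j}c_{ij}\lambda_{ij}(\ehat)\ge0$. Loads and times add along walks, and we compare load vectors coordinatewise.

\begin{lemma}\label{lem:network}
Suppose that the travel edges are $\kappa$-complete.
\begin{enumerate}
\item Every $\hat s_k$-$\hat t_k$ walk in $\Ghat_k$ yields a strategy in $\Q_k$ with the same driving time and at most the same load.
\item For every $(P,q)\in\Q_k$, some convex combination of $\hat s_k$-$\hat t_k$ walks has load at most $\lambda(P,q)$ and driving time at most $\kappa\,\ell(P)$.
\end{enumerate}
\end{lemma}

Under Assumption \ref{as:prop}, the fixed paths give the travel edges
\begin{equation}\label{eq:edges}
\begin{aligned}
(u,\beta)&\to(i,\beta-d_{ui}) &&\text{for } (u,\beta)\in\A\cup\{\hat s_k\},\ i\in I,\ d_{ui}\le\beta,\\
(i,\beta+d_{iv})&\to(v,\beta) &&\text{for } (v,\beta)\in\A\cup\{\hat t_k\},\ i\in I,\ \beta+d_{iv}\le L,
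\end{aligned}
\end{equation}
together with $\hat s_k\to\hat t_k$ if $d_{s_kt_k}\le L$. This set is $1$-complete, because no trip consumes less or takes less time than the fixed path between the same nodes. It has $O(n^2J)$ edges, so $\Ghat_k$ has $O(n^2J)$ nodes and edges. We build it by sorting the levels at each station. By Lemma \ref{lem:network}, a cheapest $\hat s_k$-$\hat t_k$ path yields an optimal strategy, and there is no such path exactly when $\Q_k$ is empty. Dijkstra's algorithm now gives the following.

\begin{theorem}\label{thm:single}
Under Assumption \ref{as:prop}, given the values $d_{uv}$ and $\ell_{uv}$, the stops and charging amounts of an optimal single EV strategy can be computed in $O(n^2J\log(nJ))$ time.
\end{theorem}

The table of values $d_{uv}$ and $\ell_{uv}$ is also precomputed in \cite{PKSSW}. It takes $n+1$ runs of Dijkstra's algorithm on $\G$.

To show that Theorem \ref{thm:single} is nearly optimal, we use the \emph{colored walk} problem. The input is a directed graph on $N$ nodes, each with one of two colors, together with two end nodes and a sequence of colors. The question is whether some walk between the end nodes has these colors at its successive nodes after the first. Bringmann, Gr{\o}nlund, K\"unnemann and Larsen \cite{BGKL} show that their NFA Acceptance hypothesis is equivalent to the following statement: for all $\beta,\eps>0$, instances with $\Theta(N^2)$ edges and sequence length $\Theta(N^\beta)$ cannot be solved in $O(N^{2+\beta-\eps})$ time. To our knowledge, the recent refutation of the APSP hypothesis \cite{AV} does not affect this hypothesis.

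\begin{theorem}\label{thm:nfa}
Assume the NFA Acceptance hypothesis and fix $\beta,\eps>0$. No algorithm solves the single EV problem under Assumption \ref{as:prop} with $J=\Theta(n^\beta)$ in $O((n^2J)^{1-\eps})$ time. This holds even if the table is given and each $c_{ij}$ is increasing in $j$.
\end{theorem}

\section{Maximum and Minimum-cost EV Flow Problems}\label{sec:flow}

Sec.~\ref{sub:size} determines the size of linear programs for EV flows. Sec.~\ref{sub:general} removes Assumption \ref{as:prop}, and Sec.~\ref{sub:lp} reduces linear programming to maximum EV flow.

\subsection{Linear programs of optimal size}\label{sub:size}

Let $f^k$ be a nonnegative flow from $\hat s_k$ to $\hat t_k$ in $\Ghat_k$, satisfying conservation at all other nodes, and let $|f^k|$ be its value. The commodities interact only through the constraints
\begin{equation}\label{eq:capf}
\sum_{k=1}^K\sum_{\ehat}\sum_{j=1}^J\frac{\lambda_{ij}(\ehat)}{r_{ij}}\,f^k_{\ehat}\le a_i,\qquad\forall i\in I.
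\end{equation}
We consider the linear programs
\begin{align}
\max\ &\sum_k|f^k| &&\text{s.t. \eqref{eq:capf}},\tag{$\mathrm{LP}_{\mathrm{max}}$}\label{lp:max}\\
\min\ &\sum_k\sum_{\ehat}\gamma_{\ehat}f^k_{\ehat} &&\text{s.t. \eqref{eq:capf} and } |f^k|\ge D_k\ \ \forall k.\tag{$\mathrm{LP}_{\mathrm{cost}}$}\label{lp:cost}
\end{align}

\begin{theorem}\label{thm:flow}
Let $d\ge0$, and use the travel edges \eqref{eq:edges} and the direct edges $\hat s_k\to\hat t_k$ described there. Both programs have $O(Kn^2J)$ variables, constraints and nonzero coefficients. An optimal solution of \eqref{lp:max} yields a maximum EV flow. Under Assumption \ref{as:prop}, an optimal solution of \eqref{lp:cost} yields a minimum-cost EV flow.
\end{theorem}

Could a different linear program be smaller? The question needs a definition, since a program that may depend on the costs in an arbitrary way can simply contain the answer. We use one close to that of \cite{BPZ}. Fix all data of a minimum-cost instance except the times $\ell$ and the prices $\tau$. A \emph{cost-independent formulation} is a polyhedron $X$ together with a function $\Phi(\ell,\tau;w)$ that is affine in $(\ell,\tau)$ for each $w$ and affine in $w$ for each $(\ell,\tau)$. We require that $\min_{w\in X}\Phi(\ell,\tau;w)$ equal the optimal cost whenever Assumption \ref{as:prop} holds. The \emph{size} of the formulation is the number of inequalities defining $X$. Variables and equations are not counted.

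The paths in \eqref{eq:edges} are chosen from $d$ alone, so \eqref{lp:cost} is a cost-independent formulation. The constraints of the program in \cite{PKSSW} are likewise independent of the costs.

\begin{theorem}\label{thm:lower}
For all $n\ge6$, $J\ge4$ and $1\le K\le n$, there is a minimum-cost EV flow instance for which every cost-independent formulation has size $\Omega(Kn^2J)$. This holds even if the formulation need only be correct when each $c_{ij}$ is increasing in $j$.
\end{theorem}

The capacities do not bind in this instance, so the case $K=1$ applies to the single EV problem. In particular, any augmented network that solves that problem for all costs, with edge lengths affine in the costs, has $\Omega(n^2J)$ edges in the worst case.

The proof chooses prices that force a vehicle to leave two consecutive stations at the same battery level. A good route is then a choice of an o-d pair, two further stations and a level. The remaining freedom in the costs assigns an arbitrary small weight to every two of these four choices. We show that optimizing such weights takes a number of inequalities proportional to the number of quadruples.

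\subsection{EV flow with recuperation and general time costs}\label{sub:general}

We now allow negative consumption and drop Assumption \ref{as:prop}. Lemmas \ref{lem:anchor} and \ref{lem:network} still apply, so only the travel edges have to change.

\begin{lemma}\label{lem:approx}
For $\eps\in(0,1]$, a $(1+\eps)$-complete set of travel edges can be computed in time polynomial in the input size and $1/\eps$. If $\ell=0$, a $1$-complete set of $O(n(nJ+|V|))$ edges can be computed in strongly polynomial time.
\end{lemma}

\begin{theorem}\label{thm:general}
Consider any instance of the model in Sec.~\ref{sec:model}.
\begin{enumerate}
\item A maximum EV flow can be computed in polynomial time, by a linear program with $O(Kn(nJ+|V|))$ variables.
\item In time polynomial in the input size and $1/\eps$, one can decide whether the demands can be met. If they can, one obtains a flow that satisfies every demand and capacity constraint and costs at most $1+\eps$ times the optimum.
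\end{enumerate}
\end{theorem}

The factor $1+\eps$ cannot be removed unless P${}={}$NP, since the problem contains constrained shortest paths. For $d\ge0$, an approximation scheme that also allows edge capacities is stated in \cite[Proposition 2]{PKSSW}. In that generality it cannot guarantee exact feasibility unless P${}={}$NP, because feasibility with edge capacities is NP-hard \cite[Proposition 1]{PKSSW}. We obtain exact feasibility for station capacities by rounding only the driving times.

\subsection{Maximum EV flow is as hard as linear programming}\label{sub:lp}

With one o-d pair and constant speeds, maximum EV flow resembles ordinary maximum flow with node capacities. Nevertheless, it encodes every linear program.

\begin{theorem}\label{thm:lp}
Let $A\xi=g$, $0\le\xi\le1$ be a system with $N$ nonzero coefficients and no zero row or column. With $O(N)$ arithmetic operations one can construct a number $B$ and an acyclic charging network with $K=J=1$, $d\ge0$ and $O(N)$ nodes and edges, such that the system is feasible if and only if there is a feasible EV flow of value $B$. A solution can be read off from such a flow. Consequently, maximum EV flow and linear programming are equivalent under strongly polynomial reductions.
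\end{theorem}

A strongly polynomial algorithm for linear programming was recently announced \cite{OAI}, and none of our proofs uses it. It would solve the programs above in strongly polynomial time. Theorem \ref{thm:lp} shows that any such algorithm for EV flows must in turn solve general linear programs.

Some gaps remain. Theorem \ref{thm:lower} varies the driving times, so it does not show that \eqref{lp:max} has optimal size. It also does not cover $K>n$. We have not removed the logarithm in Theorem \ref{thm:single}, and we do not treat edge capacities.

\appendix
\section{Proofs from Section \ref{sec:single}}

\begin{proof}[Proof of Lemma \ref{lem:anchor}]
Fix the walk and regard the battery levels as variables. Let $Z$ be the polytope defined by $\bout_0=L$ and the following constraints.
\begin{itemize}
\item[--] At a visit to a station, $\bin_p\le\bout_p$. Each of these two levels is confined to one closed interval $[\alpha_j,\alpha_{j+1}]$ that contains its value in the given strategy.
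\item[--] At any other visit $p\ge1$, we require $0\le\bin_p=\bout_p\le L$.
\item[--] On the edge $e$ leading to visit $p$, we require $\bin_p=\bout_{p-1}-d_e$ if this holds in the given strategy. Otherwise we require $\bin_p=L\le\bout_{p-1}-d_e$.
\end{itemize}
The given strategy lies in $Z$, and every point of $Z$ is a feasible strategy. The loads are affine on $Z$, because no level at a station crosses a threshold. It therefore suffices to show that every vertex of $Z$ is anchored.

Suppose that a vertex has an inner leg with no anchor. Then no level on the leg is $0$ or $L$. If some $d_e$ is negative, this follows from the definition of $\A$. If $d\ge0$, levels do not increase along the leg, so a level $L$ would make its first state an anchor and a level $0$ would make its last state an anchor. In particular, every edge of the leg has the constraint $\bin_p=\bout_{p-1}-d_e$. Also, no level of the leg at a station is a threshold, and both end stops charge a positive amount. Adding the same small number, of either sign, to all levels on the leg thus gives a point of $Z$. This is impossible at a vertex.
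\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:network}]
For part 1, the vehicle follows the trips on the travel edges and ignores the discard edges. On a charging edge from $(i,b)$ to $(i,b')$, it charges up to $b'$ if its level is lower. The level after an edge of $\G$ is nondecreasing in the level before it. By induction, the true level is always at least the level of the current node of $\Ghat_k$. So the strategy is feasible, and on each charging edge it buys only a part of $[b,b']$.

For part 2, Lemma \ref{lem:anchor} lets us assume that $(P,q)$ is anchored. If it has no stop, use (c). Otherwise let the stops be at $i_1,\dots,i_m$, with arrival levels $y_p$ and departure levels $z_p$. Put $\sigma_0=\hat s_k$ and $\sigma_m=\hat t_k$. For $1\le p<m$, let $\sigma_p$ be an anchor on the leg after stop $p$. Then $P$ splits into trips from $\sigma_{p-1}$ to $(i_p,y_p)$ and from $(i_p,z_p)$ to $\sigma_p$, for $p=1,\dots,m$.

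By (a) and (b), there are travel edges $\sigma_{p-1}\to(i_p,y_p')$ and $(i_p,z_p')\to\sigma_p$ with $y_p'\ge y_p$ and $z_p'\le z_p$. Their total time over all $p$ is at most $\kappa\,\ell(P)$. Join $(i_p,y_p')$ to $(i_p,z_p')$ by charging edges if $y_p'\le z_p'$, and by discard edges otherwise. The range charged is contained in $[y_p,z_p]$, so no load increases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nfa}]
Take a colored walk instance on a graph $G'$ with $N$ nodes, in which the walk must have $J$ nodes. The colors and the end nodes specify a set $U_j$ of nodes allowed at each position $j$.

Let $L=J$ and $\alpha_j=j-1$, with all speeds $1$ and $\rho=0$. There are two stations $(u,0)$ and $(u,1)$ for each node $u$ of $G'$. Station $i=(u,p)$ \emph{suits} interval $j$ if $u\in U_j$ and $j\equiv p\pmod 2$. Choose the prices so that $c_{ij}=4Jj$ if $i$ suits $j$, and $c_{ij}=4Jj+2J$ otherwise. These costs increase with $j$ and are at most $6J^2$.

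Join the origin to every station, and every station to the destination, by edges of consumption $L$ and time $0$. Join any two distinct stations $(u,p)$ and $(v,p')$ by an edge of time $2$ if $(u,v)$ is an edge of $G'$, and of time $3$ otherwise. The consumption of this edge is $\eta=1/(24J^3)$ times its time. Between distinct nodes within range, the direct edge is the unique path of least consumption and has least time. So Assumption \ref{as:prop} holds, and the table is known. The construction takes $O(N^2+NJ)$ time. Put $C=\sum_{j=1}^J4Jj$. We claim that the colored walk exists if and only if some strategy costs less than $C+2J-1$.

Given a walk $u_1,\dots,u_J$, visit the stations $(u_j,j\bmod2)$ in order and charge to level $j$ at the $j$th one. The energy used between stations costs at most $2\eta J\cdot6J^2=1/2$ to replace. The total cost is at most $C+2(J-1)+1/2$.

Conversely, take a strategy of cost less than $C+2J-1$, and set the consumption between stations to zero. The vehicle can follow the same walk and charge to its old departure level whenever it is below that level. This does not increase the cost. By Lemma \ref{lem:anchor}, we may also assume that the new strategy is anchored.

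The vehicle reaches its first station empty and leaves its last station full, and its level never falls in between. Hence it buys every part of $[0,J]$ exactly once. The level is constant on each inner leg, so it is an integer there. Each interval is therefore bought at a single stop. That station suits the interval, since otherwise the cost would be at least $C+2J$. By parity, the vehicle changes station between any two consecutive intervals. Its driving time is an integer below $2J-1$, so each of these $J-1$ changes uses a single edge of time $2$. This gives the colored walk.

For $J=\Theta(N^\beta)$, an $O((n^2J)^{1-\eps})$-time algorithm would thus solve the colored walk problem in $O(N^{2+\beta-\eps'})$ time for some $\eps'>0$.
\end{proof}

\section{Proofs from Section \ref{sec:flow}}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
We prove a statement for any $\kappa$-complete travel edges. Given a feasible EV flow, apply part 2 of Lemma \ref{lem:network} to each of its strategies. This gives flows $f^k$ with the same values that satisfy \eqref{eq:capf}, and the cost grows by a factor of at most $\kappa$. Conversely, given flows $f^k$ that satisfy \eqref{eq:capf}, decompose them into paths and cycles, delete the cycles, and apply part 1 to each path. This gives a feasible EV flow with the same values and no larger cost.

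Under Assumption \ref{as:prop} we have $\kappa=1$. For maximum flow we may set $\ell=0$, and then Assumption \ref{as:prop} holds whenever $d\ge0$. Each $\Ghat_k$ has $O(n^2J)$ nodes and edges, and each edge appears in $O(1)$ constraints. This gives the size bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Put $N=\lfloor n/3\rfloor$. If $K>N$, give zero demand to all but $N$ pairs, which loses only a constant factor. So assume $K\le N$.

\medskip\noindent\emph{Step 1: the instance.}
Let $L=J$ and $\alpha_j=j-1$. All speeds are $1$, and $\rho_i=0$, $a_i=KJ$ and $D_k=1$. Take disjoint sets of stations $W_1=\{h_1,\dots,h_K\}$, $W_2$ and $W_3$, with $|W_2|=|W_3|=N$. Any remaining stations are isolated. Let $W_4=\{2,4,\dots,2\lfloor J/2\rfloor\}$ be the set of positive even levels. A \emph{transversal} is a set $\{h,u,v,z\}$ with one element from each of $W_1,W_2,W_3,W_4$, in this order.

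Put $\eps=1/100$ and $\eta=\eps/(6J+10)$. The costs depend on a vector $\theta$ that has one coordinate in $(-\eps,\eps)$ for each unordered pair of elements from different classes $W_1,\dots,W_4$. For a transversal $T$, let $\theta(T)$ be the sum of $\theta$ over its six pairs. For all $k$, $h\in W_1$, $u\in W_2$ and $v\in W_3$, the graph has the following edges.
\[
\begin{array}{l|ccccc}
\text{edge}&s_k\to h_k&h\to u&u\to v&v\to t_k&h\to v\\\hline
\text{consumption}&J&1&1&J&2-\eta\\
\text{time}&0&\eps+\theta(h,u)&\eps+\theta(u,v)&\eps+\theta(h_k,v)&0
\end{array}
\]
We call the edges $h\to v$ \emph{shortcuts}. The only pairs within range that are joined by several paths are the pairs $(h,v)$. For these, the shortcut alone minimizes consumption, and it also minimizes time. So Assumption \ref{as:prop} holds for all $\theta$.

We specify the prices by $c_{ij}=F_i(j)-F_i(j-1)$, so that charging from $b$ to $b'$ costs $F_i(b')-F_i(b)$. The functions $F_i$ are linear between integers. Let $H(b)=3b^2+12b$, and let $\pi(b)$ be $2$ for odd $b$ and $0$ for even $b$. Set $\theta(\cdot,b)=0$ for $b\notin W_4$. For integers $0\le b\le J$, define
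\begin{align*}
F_h(b)&=H(b-2)+\theta(h,b),\\
F_u(b)&=H(b-1)+b+\pi(b)+\theta(u,b),\\
F_v(b)&=H(b)-\theta(v,b+1).
\end{align*}
At $\theta=0$, the slopes on $[b,b+1]$ are $6b+3$, $6b+10\pm2$ and $6b+15$, respectively, and $\theta$ changes each slope by less than $2\eps$. Hence $c_{ij}$ is increasing in $j$ and lies between $2$ and $6J+10$. In particular $\tau_{ij}=c_{ij}-1>0$. Both $\ell$ and $\tau$ are affine in $\theta$.

\medskip\noindent\emph{Step 2: the optimal cost.}
Put $C=H(J)-H(-2)-1+3\eps$. We claim that
\begin{equation}\label{eq:opt}
\OPT(\theta)=KC+\sum_{h\in W_1}\ \min_{T\ni h}\theta(T),
\end{equation}
where $T$ ranges over transversals. The graph is acyclic, so a vehicle buys at most $J$ units at any station. The capacities therefore do not bind, and we may treat each pair $k$ separately. Write $h=h_k$.

Consider a strategy on the path $s_k,h,u,v,t_k$. It reaches $h$ empty and leaves $v$ full. It is determined by its departure levels $b$ at $h$ and $b'$ at $u$, which satisfy $1\le b,b'\le J$ and $b'\ge b-1$. Its charging cost is
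\[
F_h(b)-F_h(0)+F_u(b')-F_u(b-1)+F_v(J)-F_v(b'-1).
\]
The integer grid cuts the domain of $(b,b')$ into polygons with integer vertices, and the cost is affine on each. So the minimum is attained at integers. There we use $\pi(b-1)=2-\pi(b)$ and find that the total cost is $C+\psi$ plus at most seven terms $\pm\theta(\cdot,\cdot)$, where
\[
\psi=b'-b+\pi(b)+\pi(b').
\]
If $b=b'=z\in W_4$, then $\psi=0$, and the total cost is exactly $C+\theta(\{h,u,v,z\})<C+6\eps$. At every other integer point $\psi\ge1$. Indeed, this is clear if $b'>b$ or if $b=b'$ is odd, and if $b'=b-1$ then exactly one of the two levels is odd. At those points the cost exceeds $C+1-7\eps$. By interpolation, the same bound holds on the whole segment $b'=b-1$.

Now consider a strategy that leaves $h$ at level $b\ge2-\eta$ along a shortcut to $v$. Compare it with the strategy that leaves $h$ at level $\max\{b,2\}$ and passes through some $u$ without charging. The latter lies on the segment just mentioned. It buys $\eta$ more energy, at an extra cost of at most $\eps$, and its driving time is longer by less than $4\eps$. So the shortcut strategy costs more than $C+1-12\eps>C+6\eps$. This proves \eqref{eq:opt}.

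\medskip\noindent\emph{Step 3: a formulation gives a covering by rectangles.}
Let $(X,\Phi)$ be a cost-independent formulation with $R$ inequalities, and write $\Phi(\theta;w)$ for its objective. Fix $u^*\in W_2$, $v^*\in W_3$ and $z^*\in W_4$, and put $T_h^*=\{h,u^*,v^*,z^*\}$. Let $\mathcal{T}$ be the set of transversals that avoid $u^*$, $v^*$ and $z^*$. Then
\[
|\mathcal{T}|=K(N-1)^2(\lfloor J/2\rfloor-1)=\Omega(Kn^2J).
\]

We first find, for each $T\in\mathcal{T}$, a point $w_T\in X$ such that
\begin{equation}\label{eq:wT}
\Phi(\theta;w_T)=KC+\theta(T)+\sum_{h\in W_1\setminus T}\theta(T_h^*)\qquad\text{for all }\theta.
\end{equation}
Assign $T$ to the element of $W_1$ that it contains, and assign $T_h^*$ to every other $h\in W_1$. Let $\theta^T(h,y)=-\eps/2$ for the three other elements $y$ of the transversal assigned to $h$, and let all remaining coordinates be $0$. At $\theta^T$, each minimum in \eqref{eq:opt} is attained only by the assigned transversal. So the right side of \eqref{eq:wT} equals $\OPT(\theta)$ in a neighbourhood of $\theta^T$. Let $w_T$ minimize $\Phi(\theta^T;\cdot)$ over $X$. The left side of \eqref{eq:wT} minus the right side is affine in $\theta$, nonnegative near $\theta^T$, and zero at $\theta^T$. Hence it vanishes identically.

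Next, call a set $S\subseteq W_1\cup\dots\cup W_4$ \emph{admissible} if $S\cap\{u^*,v^*,z^*\}=\{u^*\}$. Let $\chi$ be its indicator function, and define
\[
\theta^S(y,y')=\frac{\eps}{4}\bigl(6\chi(y)\chi(y')-2\chi(y)-2\chi(y')+1\bigr).
\]
These coordinates lie in $(-\eps,\eps)$. Summing over six pairs shows that every transversal $T$ satisfies
\[
\theta^S(T)=\frac{3\eps}{4}\,(|S\cap T|-1)(|S\cap T|-2)\ge0.
\]
Since $|S\cap T_h^*|\in\{1,2\}$ for every $h$, we have $\theta^S(T_h^*)=0$. So $\OPT(\theta^S)=KC$ by \eqref{eq:opt}. Let $\Delta_p(w)\ge0$ be the slack of $w\in X$ in the $p$th inequality. Linear programming duality gives multipliers $\mu_p(S)\ge0$ with $\Phi(\theta^S;w)-KC=\sum_p\mu_p(S)\Delta_p(w)$ for all $w\in X$. Taking $w=w_T$ and using \eqref{eq:wT}, we obtain
\[
\frac{3\eps}{4}\,(|S\cap T|-1)(|S\cap T|-2)=\sum_{p=1}^R\mu_p(S)\,\Delta_p(w_T).
\]
Put $\mathcal{S}_p=\{S:\mu_p(S)>0\}$ and $\mathcal{T}_p=\{T\in\mathcal{T}:\Delta_p(w_T)>0\}$. Then every $(S,T)\in\mathcal{S}_p\times\mathcal{T}_p$ has $|S\cap T|\ne1$. Also, every pair of an admissible $S$ and a $T\in\mathcal{T}$ with $S\cap T=\emptyset$ lies in some $\mathcal{S}_p\times\mathcal{T}_p$.

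\medskip\noindent\emph{Step 4: every rectangle is small.}
Choose an admissible $S$ uniformly at random. Each $T\in\mathcal{T}$ is disjoint from $S$ with probability $1/16$, so
\begin{equation}\label{eq:cover}
\frac{|\mathcal{T}|}{16}\le\sum_{p=1}^R\ \sum_{T\in\mathcal{T}_p}\Pr[S\cap T=\emptyset\text{ and }S\in\mathcal{S}_p].
\end{equation}
A \emph{sunflower} is a family of distinct sets in which any two have the same intersection. The sunflower lemma \cite{ER} states that any family of more than $4!\,m^4$ four-element sets contains a sunflower with $m+1$ members. Fix $p$. For $T\in\mathcal{T}_p$, let $m(T)$ be the largest size of a sunflower in $\mathcal{T}_p$ that has $T$ as a member. By the lemma, at most $24m^4$ sets $T$ have $m(T)=m$.

Fix $T$ and such a largest sunflower. For its other members $T'$, the sets $T'\setminus T$ are pairwise disjoint and have between one and four elements. Condition on $S\cap T=\emptyset$. Then the events $|S\cap T'|=1$ are independent, and each has probability at least $\min_{1\le y\le4}y2^{-y}=1/4$. If $S\in\mathcal{S}_p$, none of these events occurs. So the term for $T$ in \eqref{eq:cover} is at most $\frac1{16}(3/4)^{m(T)-1}$. It follows that
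\[
|\mathcal{T}|\le R\sum_{m\ge1}24m^4(3/4)^{m-1}.
\]
The series converges to an absolute constant, and therefore $R=\Omega(Kn^2J)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:approx}]
No cycle has negative consumption, so driving around a cycle never raises the level. Deleting a cycle from a trip therefore leaves a trip between the same states, and its time is no larger. We need only consider trips with fewer than $|V|$ edges.

Let $\ell_{\min}$ and $\ell_{\max}$ be the smallest and largest positive edge times, and put $\delta=\eps/(2|V|)$. Divide times into the class $\{0\}$ and the classes $[\ell_{\min}(1+\delta)^y,\ell_{\min}(1+\delta)^{y+1})$ for integers $y\ge0$. Only polynomially many classes meet $[0,|V|\ell_{\max}]$.

Fix $\sigma\in\A\cup\{\hat s_k\}$. A \emph{label} is a walk that can be driven from $\sigma$ without charging, stored with its final level and its time. Start with the walk that has no edges, and perform $|V|-1$ rounds. In each round, extend every label along every edge that it can traverse. Among the old and new labels at each node, keep only one of highest level in each time class.

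We claim that after round $p$, every trip from $\sigma$ with at most $p$ edges is matched by a label at its last node. Here the label has at least the level that the trip reaches, and at most $(1+\delta)^p$ times its time. This follows by induction: the update $b\mapsto\min\{L,b-d_e\}$ is nondecreasing, and replacing a label within its class increases its time by a factor of at most $1+\delta$. Since $(1+\delta)^{|V|}\le e^{\eps/2}\le1+\eps$, the final labels give the edges required by (a) and (c).

For (b), run the same procedure backwards from each $\sigma\in\A\cup\{\hat t_k\}$. A label now stores the least initial level that makes its walk a trip to $\sigma$. Prepending an edge $e$ changes this level by $b\mapsto\max\{0,b+d_e\}$, and is allowed when the result is at most $L$. In each class we keep a label of lowest level. The update is again nondecreasing, so the same induction applies.

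If $\ell=0$, there is only one class. Each of the $O(nJ+|V|)$ searches then performs $O(|V||E|)$ additions and comparisons, and produces $O(n)$ travel edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Combine Lemma \ref{lem:approx} with the first paragraph of the proof of Theorem \ref{thm:flow}. For part 1, set $\ell=0$ and solve \eqref{lp:max}. For part 2, solve \eqref{lp:cost} with $\kappa=1+\eps$. Both translations between EV flows and network flows preserve the values and never increase a load. So the program is feasible exactly when the instance is, and its optimal solution yields a feasible EV flow of the required cost.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lp}]
We first make $A$ nonnegative. Add variables $\bar\xi_j\in[0,1]$ with equations $\xi_j+\bar\xi_j=1$, and substitute $1-\bar\xi_j$ for $\xi_j$ in every term with a negative coefficient. If some right-hand side is now negative, the system is infeasible and we output a fixed negative instance. So assume $A\ge0$ and $g\ge0$. List the nonzero entries of column $j$ as $\beta_{j1},\dots,\beta_{jm_j}$, and let $i(j,p)$ be the row of $\beta_{jp}$.

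Let $L=1$. The \emph{capacity} of a station is the energy that it can supply per unit of time. We realize a positive capacity by one charger of that speed, and capacity zero by no charger. The \emph{main} stations are:
\begin{itemize}
\item[--] $u_i$ for each row $i$, with capacity $g_i+\sum_{(j,p):\,i(j,p)=i}p\,\beta_{jp}$;
\item[--] $v_{jp}$ for $1\le p\le m_j$, with capacity $1$;
\item[--] $w_{jp}$ for $0\le p\le m_j$, with capacity $p$.
\end{itemize}
Let $B$ be the sum of these capacities. For each entry $\beta_{jp}$, add auxiliary stations $o_{jp}$, $o^+_{jp}$ and $o^-_{jp}$ of capacity $B$. Put $\mu^+_{jp}=(p+1)(1+\beta_{jp})$ and $\mu^-_{jp}=p(1+\beta_{jp})$. The edges, labelled by consumption, are
\begin{gather*}
s\xrightarrow{\,1\,}u_{i(j,p)}\xrightarrow{\beta_{jp}/(1+\beta_{jp})}o_{jp}\xrightarrow{\,1\,}v_{jp},\\
v_{jp}\xrightarrow{1/\mu^+_{jp}}o^+_{jp}\xrightarrow{p/\mu^+_{jp}}w_{jp},\qquad
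v_{jp}\xrightarrow{1/\mu^-_{jp}}o^-_{jp}\xrightarrow{(p-1)/\mu^-_{jp}}w_{j,p-1},
\end{gather*}
together with edges of consumption $1$ from $s$ to each $w_{jm_j}$ and from every $w_{jp}$ to $t$. The $s$-$t$ paths are the paths $P^\pm_{jp}$ through $o^\pm_{jp}$ and the paths $P^0_j=s,w_{jm_j},t$.

A vehicle reaches the stations $u_i$ and $v_{jp}$ empty, and it must leave each $w_{jp}$ full. Omitting the subscripts $jp$, its purchases at its three main stations are therefore at least
\[
\Bigl(\frac{\beta}{1+\beta},\ \frac1{\mu^+},\ \frac{p}{\mu^+}\Bigr)\ \text{ on }P^+,\qquad
\Bigl(\frac{\beta}{1+\beta},\ \frac1{\mu^-},\ \frac{p-1}{\mu^-}\Bigr)\ \text{ on }P^-.
\]
On $P_j^0$ it buys $1$ at $w_{jm_j}$. These minimum purchases are attained together by filling the battery at the auxiliary stations, and on every path they sum to $1$. So a feasible flow has value at most $B$. Value $B$ is attainable if and only if there are path flows $f^\pm_{jp},f^0_j\ge0$ whose minimum purchases use the full capacity of every main station. In that case the auxiliary capacities suffice, since each vehicle buys at most $1$ at each of them.

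Station $v_{jp}$ is fully used exactly when $f^+_{jp}=\mu^+_{jp}\xi_{jp}$ and $f^-_{jp}=\mu^-_{jp}(1-\xi_{jp})$ for some $\xi_{jp}\in[0,1]$. In these variables, the other conditions are as follows.
\begin{itemize}
\item[--] At $w_{jp}$ with $1\le p<m_j$, we need $p\,\xi_{jp}+p(1-\xi_{j,p+1})=p$, that is, $\xi_{jp}=\xi_{j,p+1}$.
\item[--] At $w_{j0}$ there is no condition. At $w_{jm_j}$ we need $f^0_j=m_j(1-\xi_{jm_j})$, which is nonnegative.
\item[--] At $u_i$, the purchases total $\sum_{i(j,p)=i}\beta_{jp}(p+\xi_{jp})$. So we need $\sum_{i(j,p)=i}\beta_{jp}\xi_{jp}=g_i$.
\end{itemize}
These conditions say that all copies $\xi_{jp}$ have a common value $\xi_j\in[0,1]$ and that $A\xi=g$. This proves the first two assertions.

Finally, by duality, any linear program reduces to solving systems $A'y=g'$, $y\ge0$ with integer data. If such a system is feasible, then by Cramer's rule it has a solution whose entries are at most $U=\prod_i(1+|g'_i|+\sum_j|A'_{ij}|)$. Substituting $y=U\xi$ and removing zero rows and columns gives a system of the required form in strongly polynomial time. The reduction in the other direction is \eqref{lp:max}, which Lemma \ref{lem:approx} constructs in strongly polynomial time.
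\end{proof}

\end{document}
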